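\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bz}{{\bar z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Vacuum Gravity and Constant Mean Curvature\\
From SU(2) Gauge Fields in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every smooth SU(2) gauge field on a closed oriented surface is
the restriction of the spin connection of a three dimensional ambient space.
This space can be chosen to be a time symmetric slice of a four dimensional
vacuum space-time. If finitely many branch points are allowed, the surface can
be given any conformal structure together with a constant mean curvature $H$
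such that $\int H^2<4\pi$. The only exception is a flat field on the sphere,
and the constant $4\pi$ is optimal. When the field is neither flat nor an
Abelian monopole, the branch points are absent for a generic conformal
structure. The proof solves a conformally invariant nonlinear Dirac equation,
in which the chiral anomaly supplies the strict inequality that prevents
concentration.
\end{abstract}

\section{Introduction}

A surface in a Riemannian three-manifold inherits a metric and an extrinsic
curvature, and the equations of Gauss and Codazzi relate the two to the
curvature of the ambient space. Niemi \cite{niemi} observed that the field
strength of two dimensional SU(2) Yang-Mills theory has the same structure. If
the diagonal part of the gauge field is identified with the spin connection of
the surface, and the off-diagonal part with its extrinsic curvature, then the
field strength computes ambient Riemann curvature. The relation to spinors and
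integrable models was developed in \cite{ijn}.

These identifications impose conditions. The zweibein must be torsion free,
and the extrinsic curvature must be symmetric. It is not shown in \cite{niemi}
that the conditions can be met for a given gauge field, nor that the ambient
space can be made to obey a field equation. In this article we prove both, and
then show that the surface can have constant mean curvature.

Throughout, $\Sigma$ is a closed connected oriented surface and $A$ is a smooth
su(2) valued one-form on it, with covariant derivative $\nabla$ and field
strength $F$. (Every SU(2) bundle over $\Sigma$ is trivial.) A three dimensional
metric near $\Sigma$ \emph{induces} $A$ if it has an orthonormal dreibein whose
Levi-Civita spin connection pulls back to $A$. The dreibein then pulls back to
an su(2) valued one-form $e$ which is injective at each point and obeys
\be
d_Ae=0. \label{tor}
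\ee
We call any such $e$ a \emph{soldering form} for $A$. We shall see that it
determines the metric and the extrinsic curvature of the surface, and hence the
mean $H$ of its principal curvatures.

\medskip\noindent
{\bf Theorem 1.} {\it Every $A$ is induced by a smooth metric of zero scalar
curvature on some $\Sigma\times(-\delta,\delta)$. This is a totally geodesic
spacelike slice of a Ricci flat four dimensional space-time. In any metric that
induces $A$, the field strength gives three of the six components of the Riemann
tensor along $\Sigma$. The other three are not constrained by $A$.}

\medskip
A count of variables suggests that more is true. The form $e$ has six
components and (\ref{tor}) gives three equations. Prescribing the conformal
structure gives two more, and requiring $H$ to be constant gives the last. This
determined problem is solvable if we admit \emph{branch points}, that is,
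finitely many points where the smooth conformal solution of (\ref{tor})
degenerates as $e_z=z^mv+O(|z|^{m+1})$, with $v\neq0$ and $m\geq1$.

\medskip\noindent
{\bf Theorem 2.} {\it Fix $A$ and a complex structure on $\Sigma$. Unless
$\Sigma$ is a sphere and $F\equiv0$, there is a conformal soldering form,
possibly with branch points, whose mean curvature is constant and satisfies
\[
\int_\Sigma H^2\,d{\rm Area}<4\pi .
\]
The exception is necessary, and $4\pi$ cannot be replaced by a smaller constant.}

\medskip
We call $A$ a \emph{monopole} if it preserves a splitting
$\C^2=L\oplus L^{-1}$ with $\deg L\neq0$.

\medskip\noindent
{\bf Theorem 3.} {\it Suppose that $F\not\equiv0$ and that $A$ is not a
monopole. For a residual, hence dense, set of complex structures in the
$C^\infty$ topology, the metric of Theorem 1 can be chosen so that $\Sigma$ is a
smooth conformally embedded surface with $H=1$ and area less than $4\pi$.}

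\medskip
The closest earlier work on Theorems 2 and 3 concerns $A=0$. There the spinor
representation of surfaces \cite{spinor} leads to a cubic Dirac equation.
Ammann \cite{ammann} solved it under the hypothesis that a certain conformal
invariant lies strictly below its value on the sphere. Martynyuk's recent
extension to higher eigenvalues \cite{mart} assumes an inequality of the same
kind. Ammann, Humbert and Morel \cite{ahm} showed that the hypothesis follows
when a \emph{mass endomorphism} is nonzero, but also that on surfaces this
endomorphism always vanishes. Our main observation is that a non-flat gauge
field forces it to be nonzero, so that no such hypothesis is needed. We adapt
the variational problem of \cite{ammann} and the test spinors of \cite{ahm}.

The idea of obtaining closed frames from spinors without zeros is due to Lin
\cite{lin}, who used Hermann's genericity theorem \cite{hermann} to find
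divergence free framings of three-manifolds. We need a different genericity
argument, since our equation is nonlinear and $A$ is held fixed. To our
knowledge the three theorems are new.

\section{Decomposition}

We identify su(2) with $\R^3$ by $X\cdot Y=-2\tr XY$, so that the commutator is
the vector product. Let $e$ be a soldering form, $g=e\cdot e$ its metric, and
$n$ the oriented unit normal to its image. The gauge field decomposes as
\be
\nabla_X\big(e(Y)\big)=e(\nabla^g_XY)-Q(X,Y)\,n,\qquad
\nabla_Xn=e(QX), \label{gw}
\ee
where $\nabla^g$ is a metric connection on $T\Sigma$. The tangential part of
(\ref{tor}) says that $\nabla^g$ is torsion free, and the normal part says that
$Q$ is symmetric. Thus (\ref{gw}) are the Gauss-Weingarten equations of $(g,Q)$,
and $H=\frac12\tr Q$.

Now let $G$ be any metric near $\Sigma$ with fundamental forms $g$ and $Q$. The
isometry $(X,a)\mapsto e(X)+an$ from $T\Sigma\oplus\R$ to su(2) extends to a
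dreibein of $G$ by parallel transport along normal geodesics. By (\ref{gw}) its
spin connection pulls back to $A$. So every such $G$ induces $A$.

Conformal soldering forms are described by spinors. On $\C^2$ put
\[
\omega(\psi,\eta)=\psi_1\eta_2-\psi_2\eta_1,\qquad
j\psi=(-\bar\psi_2,\bar\psi_1),\qquad
\langle\psi,\eta\rangle=\omega(\psi,j\eta).
\]
These are SU(2) invariant, $j^2=-1$, and $\langle\ ,\ \rangle$ is the Hermitian
product. Let $\psi\odot\eta$ be the traceless matrix
$u\mapsto\frac12[\omega(\psi,u)\eta+\omega(\eta,u)\psi]$. Its conjugate with
respect to the real form su(2) is $j\psi\odot j\eta$.

Fix a complex structure with local coordinate $z$, and a spin structure, that
is, a square root $\sigma$ of the canonical bundle. For a section
$\psi\,dz^{1/2}$ of $\sigma\otimes\C^2$ we set
\be
e=\tfrac i2\,\psi\odot\psi\;dz-\tfrac i2\,j\psi\odot j\psi\;d\bz . \label{weier}
\ee
Then
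\[
g=|\psi|^4|dz|^2,\qquad i\,\psi\odot j\psi=-|\psi|^2n,
\]
as one checks on $\psi=(1,0)$ and extends by invariance and scaling. Suppose that
\be
2\nabla_\bz\psi=H|\psi|^2j\psi \label{dirac}
\ee
with $H$ a real constant. Then $\nabla_\bz e_z=-\frac12H|\psi|^4n$. This is real,
which is the content of (\ref{tor}). Comparison with (\ref{gw}) shows that the
mean curvature is $H$.

By Carleman's similarity principle \cite{fhs}, a solution of
$|\partial_\bz\psi|\le C|\psi|$ on a connected surface either vanishes
identically or has isolated zeros of finite order. At a zero of a solution of
(\ref{dirac}) the leading Taylor term is holomorphic, say $z^ka$, so $e$ has a
branch point with $m=2k$. Hence a nonzero solution of (\ref{dirac}) gives a
conformal soldering form of constant mean curvature $H$, branched exactly at the
zeros of $\psi$.

\section{Three Dimensional Riemann Tensor}

Suppose that $G$ induces $A$. For $X,Y$ tangent to $\Sigma$ we have
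$R(X,Y)Z=F(X,Y)\times Z$. Write $*F$ for the value of $F$ on an oriented
orthonormal tangent basis $e_1,e_2$. The sectional curvature of the tangent
plane is then $-{*F}\cdot n$, and ${\rm Ric}(n,e_a)={*F}\cdot e_a$. In terms of
the Einstein tensor of $G$,
\be
*F={\rm Ein}(n). \label{ein}
\ee
This is the invariant form of the relation found in \cite{niemi}. It gives three
components of the Riemann tensor, and the other three form the symmetric tensor
$R(\cdot,n,n,\cdot)$ on $\Sigma$.

Given a soldering form, choose a symmetric tensor $b$ on $\Sigma$ and consider
\[
G=N^2dt^2+h,\qquad N=e^{-2u},\qquad h=e^{2u}g_t,\qquad g_t=g+2tQ+t^2b,
\]
where $u=\partial_tu=0$ at $t=0$. This metric has fundamental forms $g$ and $Q$,
so it induces $A$. The Riccati equation at $t=0$ reads
\[
R(\cdot,n,n,\cdot)=Q^2-b-(\partial_t^2u)\,g .
\]
With $u\equiv0$, the choice of $b$ makes these three components arbitrary.

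We can instead use $u$ to cancel the scalar curvature. With
$Q_t=\partial_th/2N$ it equals
\begin{align*}
R_G&=R_h-2N^{-1}\partial_t(\tr Q_t)-|Q_t|^2-(\tr Q_t)^2-2N^{-1}\Delta_hN\\
&=-4e^{4u}\,\partial_t^2u+2e^{-2u}\Delta_{g_t}u+\Phi(t,x,u,du),
\end{align*}
where $\Phi$ is smooth. Our choice of $N$ has given the two second order terms
opposite signs. Thus $R_G=0$ is a quasilinear wave equation for $u$. Since
$\Sigma$ is compact, it has a smooth solution with zero Cauchy data for
$|t|<\delta$ \cite{taylor}.

A scalar flat metric with zero extrinsic curvature satisfies the vacuum
constraints. By the existence theorem for the Einstein equations \cite{cbg}, it
is a totally geodesic slice of a Ricci flat space-time. We conclude that
\emph{every unbranched soldering form extends to an ambient space as in Theorem 1}.

It remains to find a soldering form. Fix an auxiliary metric on $\Sigma$, and
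consider the following open condition on a function $f:\Sigma\to{\rm su}(2)$:
\be
|\nabla_Xf|>|X|\quad\hbox{for all }X\neq0. \label{long}
\ee
Take an orthonormal basis $X_1,X_2$ at a point, fix $v=\nabla_{X_1}f$, and let
$w=\nabla_{X_2}f$ vary. The set of admissible $w$ is empty if $|v|\le1$.
Otherwise it is
\[
(|v|^2-1)(|w_\perp|^2-1)>|w_\parallel|^2,
\]
with components taken relative to $v$. This exterior of a one-sheeted
hyperboloid is connected, and its convex hull is $\R^3$. So (\ref{long}) is ample.

Gromov's convex integration theorem \cite{gromov} states that an open ample
relation has solutions arbitrarily $C^0$ close to the section underlying any
formal solution. A formal solution over $f=0$ is given by a large multiple of
the differential of an embedding $\Sigma\to\R^3$. Hence there are smooth $f_k$
that obey (\ref{long}) and tend to zero uniformly.

The two-form $d_Ad_Af_k=[F,f_k]$ is orthogonal to the kernel of the elliptic
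operator $d_Ad_A^*$. We can therefore solve
\[
d_Ad_A^*\xi_k=[F,f_k],\qquad \|\xi_k\|_{W^{2,4}}\le C\|f_k\|_{C^0},
\]
and $d_A^*\xi_k\to0$ uniformly. For large $k$ the smooth form
$e=d_Af_k-d_A^*\xi_k$ is injective and obeys (\ref{tor}). This proves Theorem 1.

We also record a consequence of the Gauss equation. The Gaussian curvature of
$g$ is $\det Q-{*F}\cdot n\le H^2+|{*F}|$. For a conformal soldering form with
branch points of orders $m_i$, the Gauss-Bonnet theorem gives
\be
2\pi\chi(\Sigma)+2\pi\sum m_i\le\int H^2\,d{\rm Area}+\int|F|. \label{gb}
\ee
The last integral does not depend on the metric. On the sphere we obtain
$\int H^2\ge4\pi-\int|F|$. Taking $F$ zero, or nonzero and arbitrarily small,
proves the last sentence of Theorem 2.

\section{Mass Endomorphism}

Fix the complex structure, and let $V$ be $\C^2$ with the holomorphic structure
$\nabla_\bz$. Let $\lambda$ be a holomorphic line bundle of the same degree as
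$\sigma$. By Riemann-Roch, $\nabla_\bz$ has index zero on $\lambda\otimes V$. We
call $\lambda$ \emph{regular} if this operator is invertible.

For regular $\lambda$ the Szeg\H{o} kernel $S_\lambda(z,w)$ is defined as
follows: $S_\lambda(\cdot,w)a$ is the unique meromorphic section whose only pole
is a simple one at $w$, with residue $a$. On a coordinate disc, trivialize
$\lambda$ and choose an invertible matrix $\gamma$ with $\nabla_\bz\gamma=0$. If
$\rho$ is a cutoff function equal to one near $w$, then
\be
S_\lambda(\cdot,w)\gamma(w)=\frac{\rho\gamma}{z-w}
-\nabla_\bz^{-1}\Big(\frac{\gamma\,\partial_\bz\rho}{z-w}\Big). \label{szego}
\ee
Hence near the diagonal
\[
S_\lambda(z,w)=\gamma(z)\Big[\frac1{z-w}+B_\lambda(z,w)\Big]\gamma(w)^{-1},
\]
with $B_\lambda$ holomorphic in both variables. For a regular spin structure we
define the mass endomorphism
\[
M=(\nabla_z\gamma)\gamma^{-1}+\gamma\,B_\sigma(z,z)\,\gamma^{-1}.
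\]
It is gauge covariant. It is also independent of $\gamma$, since under a
holomorphic change of frame the inhomogeneous terms of the two summands cancel.

We want a point where $M$ is not a scalar. Since $\nabla_\bz\gamma=0$,
\be
\nabla_\bz M=\big([\nabla_\bz,\nabla_z]\gamma\big)\gamma^{-1}=F_{\bz z}. \label{anomaly}
\ee
This is the familiar chiral anomaly, with $M$ as the point-split current; see
\cite{quillen,bzb} for its relation to determinants and theta functions. The
field strength is traceless, so $M$ cannot be scalar on an open set where
$F\ne0$. Thus \emph{if $F\not\equiv0$, every regular spin structure has a point
where $M$ is not scalar}.

For flat fields we use the freedom to change $\sigma$. We claim that \emph{if
$F\equiv0$ and the genus is positive, then some spin structure either is not
regular or has a point where $M$ is not scalar}.

Suppose not. On a small disc $U$ take the gauge $A=0$ and $\gamma=1$. For
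$w\in U$ let $m_w(\lambda)$ be the traceless part of $B_\lambda(w,w)$. It does
not depend on the trivialization of $\lambda$, and by assumption it vanishes at
every spin structure.

We use two facts about the torus that parametrizes the bundles $\lambda$, with
its theta divisor $\Theta$. First, as $V$ has rank two and trivial determinant,
the determinant of the family $\nabla_\bz$ is a holomorphic section $\theta$ of
$\mathcal O(2\Theta)$, and it is nonzero exactly at the regular $\lambda$
\cite{beauville}. Second, the lifts to $\mathcal O(2\Theta)$ of the translations
by two-torsion points act irreducibly on the holomorphic sections
\cite{mumford}.

These translations permute the spin structures. So the sections that vanish at
every spin structure form an invariant subspace. It does not contain $\theta$,
and therefore it is zero. By (\ref{szego}) and Cramer's rule for a holomorphic
Fredholm family, the entries of $\theta\,m_w$ are holomorphic sections of
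$\mathcal O(2\Theta)$. They lie in that subspace, so $m_w(\lambda)=0$ for all
regular $\lambda$.

Write $S=S_\sigma$, and shrink $U$ so that $S(y,x)$ is invertible for distinct
$x,y\in U$. Take $\lambda=\sigma(x-y)$, whose sections are those of $\sigma$
with at most a simple pole at $x$ and a zero at $y$. It is regular, and
\[
S_\lambda(z,w)=S(z,w)-S(z,x)S(y,x)^{-1}S(y,w).
\]
It follows that $S(w,x)S(y,x)^{-1}S(y,w)$ is scalar for distinct $x,y,w\in U$.
Permuting the factors cyclically,
\[
(y-w)S(y,w)\;S(w,x)\,S(y,x)^{-1}\quad\hbox{is scalar}.
\]
Here $(y-w)S(y,w)=1+(y-w)B_\sigma(y,w)$, and $B_\sigma(w,w)$ is scalar.
Differentiating in $y$ at $y=w$, we find that $\partial_yS(y,x)$ is a scalar
multiple of $S(y,x)$.

For each $a\in\C^2$ the section $\psi=S(\cdot,x)a$ therefore obeys
$\omega(\psi,\nabla_z\psi)=0$ on $U$. As $A$ is flat, this expression is a
meromorphic quadratic differential, so it vanishes on all of $\Sigma$. Hence
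$\psi$ spans a parallel line bundle, whose fiber at $x$ is $\C a$. Every line is
thus invariant under the holonomy, which must lie in $\{\pm1\}$. So
$V=L\oplus L$ with $L^2$ trivial. In positive genus there is an odd spin
structure $\sigma'$, and it has a nonzero holomorphic section. Then the spin
structure $\sigma'\otimes L$ is not regular. This contradiction proves the claim.

\section{Constant Mean Curvature}

If some spin structure is not regular, a zero mode solves (\ref{dirac}) with
$H=0$, and Theorem 2 holds. By the previous section we may otherwise assume that
$\sigma$ is regular and that $M(p)$ is not scalar at some point $p$. We show that
(\ref{dirac}) then has a nonzero solution with $H=1$ and $\int|\psi|^4<4\pi$.

Put $D=-2j\nabla_\bz$, so that the equation reads $D\psi=|\psi|^2\psi$. With the
help of a conformal metric we regard $D$ as a real linear, self-adjoint,
invertible elliptic operator. Define the conformally invariant quantities
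\[
I(\psi)=\re\!\int\langle\psi,D\psi\rangle
=2\re\!\int\omega(\psi,\nabla_\bz\psi),\qquad
\mu=\sup_{\psi\ne0}\frac{I(\psi)}{\|D\psi\|_{4/3}^2}.
\]
The supremum is finite since $W^{1,4/3}\subset L^4$.

For $A=0$, $D$ is the ordinary Dirac operator acting on $(\psi_1,\bar\psi_2)$.
In that case $\mu^{-1}$ is the infimum of $\lambda_1^+{\rm Area}^{1/2}$ over the
conformal class, where $\lambda_1^+$ is the first positive eigenvalue
\cite{ammann}. On the sphere this infimum is $\sqrt{4\pi}$ \cite{bar}. Thus
compactly supported spinors on the plane, with $A=0$, obey
\be
I(\psi)\le\mu_0\|D\psi\|_{4/3}^2,\qquad\mu_0=(4\pi)^{-1/2}. \label{sob}
\ee

We first prove that $\mu>\mu_0$. Put $p$ at $z=0$, write $r=|z|$, and choose a
gauge with $A(p)=0$. Then $\partial_\bz\gamma(0)=0$, and a holomorphic change of
frame gives $\gamma=1+O(r^2)$. So $M(p)=B_\sigma(0,0)$. Since $M(p)$ is not
scalar, there is a unit vector $a$ with $c=\omega(M(p)a,a)\ne0$. We adjust the
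phase of $a$ so that $c>0$.

The round sphere corresponds to
\[
u_\eps=\sqrt{2\eps}\;\frac{\bz a-\eps ja}{\eps^2+r^2},\qquad
|u_\eps|^2=\frac{2\eps}{\eps^2+r^2},\qquad
2\partial_\bz u_\eps=|u_\eps|^2ju_\eps,
\]
with $\int_\C|u_\eps|^4=4\pi$. Let $\rho$ be a fixed cutoff equal to one on a
disc $U$ centered at $0$, and set
\[
\psi_\eps=\sqrt{2\eps}\,S_\sigma(\cdot,0)a
+\rho\gamma\Big(u_\eps-\sqrt{2\eps}\,\frac az\Big).
\]
Outside $U$ we have $\psi_\eps=O(\eps^{1/2})$ and
$\nabla_\bz\psi_\eps=O(\eps^{3/2})$. This region contributes $O(\eps^2)$ to both
$I(\psi_\eps)$ and $\int|D\psi_\eps|^{4/3}$. Inside $U$ the poles cancel, and
\[
\psi_\eps=\gamma\big(u_\eps+\sqrt{2\eps}\,B_\sigma(z,0)a\big),\qquad
2\nabla_\bz\psi_\eps=\gamma\,|u_\eps|^2ju_\eps .
\]
Direct integration gives $\int_U|u_\eps|^4=4\pi+O(\eps^2)$ and
\begin{gather*}
\sqrt{2\eps}\int_U|u_\eps|^2ju_\eps=4\pi\eps\,a+O(\eps^3),\\
\int_U\big(r^2|u_\eps|^4+\sqrt\eps\,r|u_\eps|^3\big)=O(\eps^2|\log\eps|).
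\end{gather*}
The last estimate bounds the error made in replacing $\gamma$ by $1$ and
$B_\sigma(z,0)$ by $M(p)$. Therefore
\[
\int|D\psi_\eps|^{4/3}=4\pi+o(\eps),\qquad
I(\psi_\eps)=4\pi(1+c\,\eps)+o(\eps),
\]
and $\mu>\mu_0$ follows on taking $\eps$ small.

Next we show that $\mu$ is attained. Regard the quotient as a $C^1$ function of
$f=D\psi\in L^{4/3}\setminus\{0\}$. Ekeland's principle \cite{ekeland} gives a
maximizing sequence $f_k=D\psi_k$ with $\|f_k\|_{4/3}=1$ and
\[
\psi_k-\mu|f_k|^{-2/3}f_k\to0\quad\hbox{in }L^4 .
\]
Along a subsequence, $\psi_k$ converges to some $\psi$ weakly in $W^{1,4/3}$ and
almost everywhere, and the displayed difference tends to zero almost everywhere.
Hence $f_k$ converges almost everywhere, and its limit is its weak limit:
\[
D\psi=\mu^{-3}|\psi|^2\psi .
\]
Put $\phi_k=\psi_k-\psi$ and $\vartheta=\int|D\psi|^{4/3}\le1$. Weak convergence
and the Brezis-Lieb lemma \cite{bl} give
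\[
I(\psi_k)=I(\psi)+I(\phi_k)+o(1),\qquad
\int|D\phi_k|^{4/3}\to1-\vartheta .
\]

Choose smooth real $\rho_i$, supported in coordinate discs, with
$\sum\rho_i^2=1$. Since $\omega$ is antisymmetric,
$I(\phi_k)=\sum I(\rho_i\phi_k)$. Moreover $\phi_k\to0$ in $L^2$, so the terms
containing $A$ or $d\rho_i$ tend to zero. By (\ref{sob}),
\[
I(\phi_k)\le\mu_0\sum_i\|\rho_iD\phi_k\|_{4/3}^2+o(1)
\le\mu_0\|D\phi_k\|_{4/3}^2+o(1).
\]
The last step is the reversed Minkowski inequality in $L^{2/3}$. In the limit,
\[
\mu\le\mu\,\vartheta^{3/2}+\mu_0(1-\vartheta)^{3/2},
\]
and $\mu>\mu_0$ forces $\vartheta=1$. So $\int|\psi|^4=\mu^4$. After we multiply
$\psi$ by $\mu^{-3/2}$,
\[
D\psi=|\psi|^2\psi,\qquad\int|\psi|^4=\mu^{-2}<4\pi .
\]

For smoothness, write $|\psi|^2=V_1+V_2$ with $\|V_1\|_2$ small and $V_2$
bounded. Then $D^{-1}V_1$ is a contraction on both $L^4$ and $L^8$, while
$D^{-1}V_2\psi\in W^{1,4}$ is bounded. Hence
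$\psi=(1-D^{-1}V_1)^{-1}D^{-1}V_2\psi$ lies in $L^8$. The equation now gives
$\psi\in W^{1,8/3}\subset C^0$, and elliptic regularity shows that $\psi$ is
smooth. With Section 2, this completes the proof of Theorem 2.

\section{Branch Points}

We now vary the complex structure, keeping $A$ and the topological spin
structure fixed. The smooth complex structures form a Baire space. Relative to
any one of them, the others are given by Beltrami coefficients $\beta$ with
$|\beta|<1$. We write their spinors as $\psi\,(dz+\beta\,d\bz)^{1/2}$.

For $H=1$, (\ref{dirac}) is the Euler-Lagrange equation of
$I-\frac12\int|\psi|^4$. In the structure $\beta$ this functional is
\[
\int\Big[2\re\omega(\psi,\nabla_\bz\psi-\beta\nabla_z\psi)
-\tfrac12(1-|\beta|^2)|\psi|^4\Big],
\]
so the equation becomes
\be
E(\beta,\psi)\equiv2\nabla_\bz\psi-2\beta\nabla_z\psi-(\partial_z\beta)\psi
-(1-|\beta|^2)|\psi|^2j\psi=0. \label{belt}
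\ee
The first three terms are twice the Cauchy-Riemann operator of $\beta$. From here
on $A$ is as in Theorem 3.

We first show that \emph{$\sigma$ is regular on an open dense set of complex
structures}. Openness is clear. For density we vary the zero modes, in the
spirit of \cite{maier}. In a given open set, choose a structure for which the
kernel has the least dimension. This dimension is then locally constant. So
along each path $t\beta$, any zero mode $\psi$ extends to a smooth family of zero
modes, and
\[
\nabla_\bz\dot\psi=\beta\nabla_z\psi+\tfrac12(\partial_z\beta)\psi .
\]
Applying $\int\omega(\psi,\cdot)$ gives $\int\beta\,\omega(\psi,\nabla_z\psi)=0$.
Since $\beta$ is arbitrary, $\omega(\psi,\nabla_z\psi)=0$.

Thus every nonzero zero mode spans a parallel line bundle. If $L$ is one of
these, then $V=L\oplus L^{-1}$. There are no other parallel line bundles, since
their fibers must be eigenlines of $F$ at a point where $F\neq0$. So the kernel
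is the union of $H^0(\sigma\otimes L)$ and $H^0(\sigma\otimes L^{-1})$. It is a
vector space, so the second of these is zero. Riemann-Roch and Serre duality give
\[
\deg L=\dim H^0(\sigma\otimes L)-\dim H^0(\sigma\otimes L^{-1})>0,
\]
and $A$ is a monopole, contrary to assumption. Hence the kernel is zero.

To remove the zeros of solutions, let $\psi\not\equiv0$ solve (\ref{belt}) at
$\beta=0$, and let $p\in\Sigma$. The linearization in $\psi$ is
\[
\LL\eta=2\nabla_\bz\eta-|\psi|^2j\eta-2\re\langle\eta,\psi\rangle\,j\psi .
\]
It has index zero and is symmetric for the pairing $\re\int\omega$. We claim that
\emph{the map
\be
(\delta\beta,\delta\psi)\mapsto\big(\delta E,\ \delta\psi(p)\big)
\in W^{2,2}\times\C^2, \label{lin}
\ee
with $\delta\beta$ smooth and $\delta\psi\in W^{3,2}$, has a cokernel of real
dimension at most one}.

The image contains that of a Fredholm operator, so it is closed. An element of
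its annihilator consists of a distribution $\eta$, paired by
$\re\int\omega(\eta,\cdot)$, and a real covector on $\C^2$. Varying $\psi$ shows
that $\LL\eta$ is the delta function at $p$ determined by that covector. So
$\eta$ is smooth away from $p$, and there $\LL\eta=0$. If $\eta$ were nonzero and
supported at $p$, then $\LL\eta$ would contain derivatives of the delta function.
Hence the element is determined by $\eta$ on $\Sigma\setminus\{p\}$.

Varying $\beta$ away from $p$ and integrating by parts gives
\be
\omega(\eta,\nabla_z\psi)+\omega(\psi,\nabla_z\eta)=0. \label{hopf}
\ee
This says that $\eta$ does not change the Hopf differential
$\omega(\psi,\nabla_z\psi)$ to first order. We combine it with the Codazzi
equation. For an arbitrary spinor $\psi$, with $E=E(0,\psi)$,
\begin{align*}
2\partial_\bz\,\omega(\psi,\nabla_z\psi)&=2\omega(\psi,F_{\bz z}\psi)\\
&\quad+\omega(E,\nabla_z\psi)+\omega(\psi,\nabla_zE)+|\psi|^2\omega(\psi,jE).
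\end{align*}
To verify this, commute the derivatives and use
$\nabla_zj\psi=j\nabla_\bz\psi$ and $|\psi|^2=\omega(\psi,j\psi)$. We linearize
the identity at our solution in the direction $\eta$. By $\LL\eta=0$ and
(\ref{hopf}), only the curvature term survives. As $F$ is traceless, we get
\[
\omega(\eta,F_{\bz z}\psi)=0 .
\]

Choose a disc away from $p$ on which neither $F$ nor $\psi$ vanishes. There
$F_{\bz z}$ is Hermitian and invertible. So $\zeta=F_{\bz z}\psi$ is nonzero,
$\tau=\langle\zeta,\psi\rangle$ is real, and $\eta=\varphi\zeta$ for a complex
function $\varphi$. The equation $\omega(\zeta,\LL\eta)=0$ contains no derivative
of $\varphi$. It reads
\[
\big[2\omega(\zeta,\nabla_\bz\zeta)-\tau^2\big]\varphi
=\big[|\psi|^2|\zeta|^2+\tau^2\big]\bar\varphi .
\]
The bracket on the right is positive. So at each point the solutions $\varphi$
form a real space of dimension at most one.

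Let $\eta_1\neq0$ and $\eta_2$ come from the annihilator. By the similarity
principle, $\eta_1$ has no zeros on some smaller disc. There $\eta_2=f\eta_1$
with $f$ real, and $0=\LL\eta_2=2(\partial_\bz f)\eta_1$. So $f$ is constant, and
by unique continuation $\eta_2=f\eta_1$ on $\Sigma\setminus\{p\}$. This proves
the claim.

We finish with a count of dimensions. Fix a reference area form on $\Sigma$. Let
$\mathcal J_k$ be the set of complex structures for which (\ref{belt}) has a
solution with a zero, and for which the maximum ratio of the area form of that
solution to the reference form lies in $[1/k,k]$. Elliptic estimates bound all
derivatives of such solutions, locally uniformly in the complex structure. So
$\mathcal J_k$ is closed. Take a structure in $\mathcal J_k$ as $\beta=0$. Then
the set $Z$ of its pairs $(\psi,p)$, with $\psi$ such a solution and $\psi(p)=0$,
is compact.

For a finite dimensional real space $P$ of smooth Beltrami coefficients, consider
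\[
\Psi(\beta,\psi,p)=\big(E(\beta,\psi),\psi(p)\big),\qquad
(\beta,\psi,p)\in P\times W^{3,2}\times\Sigma,
\]
for small $\beta$ and in a local trivialization near $p$. This is a $C^1$
Fredholm map of index $\dim P+2-4$. By the claim, each point of $\{0\}\times Z$
has a choice of $P$ for which the corank of $d\Psi$ is at most one. That
condition is open and persists when $P$ is enlarged, so a single $P$ serves for
all of $Z$.

At each of these points, compose $\Psi$ with a projection onto the image of
$d\Psi$. The implicit function theorem shows that the nearby zeros of $\Psi$ lie
in a $C^1$ manifold of dimension at most $\dim P-1$. Its projection to $P$ has
measure zero. By the compactness just used, finitely many such neighborhoods
contain all the relevant pairs $(\psi,p)$ for small $\beta\in P$. Hence there are
arbitrarily small $\beta$ outside $\mathcal J_k$, and $\mathcal J_k$ is nowhere
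dense.

On a residual set of complex structures, then, $\sigma$ is regular and no nonzero
solution of (\ref{belt}) has a zero. For such a structure, (\ref{anomaly}) gives
a mass endomorphism that is not scalar. Section 5 gives a solution with $H=1$ and
area less than $4\pi$. Its soldering form (\ref{weier}) is unbranched, and
Section 3 provides the ambient space. This proves Theorem 3.

\section{Further Developments}

For a flat field, Theorem 2 is a statement about Euclidean space. On the
universal cover we can gauge $A$ away, and then $e=dX$. So for every closed
Riemann surface of positive genus and every homomorphism
$\pi_1(\Sigma)\to{\rm SU}(2)$, there is a branched conformal immersion $X$ of the
cover into $\R^3$ with constant, possibly zero, mean curvature. It is equivariant
under rigid motions whose rotational parts are given by the homomorphism, and
$\int H^2<4\pi$ on a fundamental domain.

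The branching can be bounded without any genericity. Our spinors give even
$m_i$, and (\ref{gb}) shows that
\[
\tfrac12\sum m_i<{\rm genus}(\Sigma)+\frac1{4\pi}\int|F| .
\]
In particular there are no branch points for flat fields on a torus, or for
fields on the sphere with $0<\int|F|\le4\pi$.

The vacuum equations in Theorem 1 cannot in general be imposed in three
dimensions instead of four. If $G$ is an Einstein metric, then (\ref{ein}) makes
$|{*F}|$ constant. A field strength that vanishes somewhere, but not everywhere,
is therefore never induced by a three dimensional Einstein metric, whatever the
cosmological constant.

Some questions remain open. We do not know whether the branch points can always
be removed for flat fields and monopoles. These include the solutions of the
source-free Yang-Mills equations, which are covered by Theorems 1 and 2 but not
by Theorem 3. We make no claim that the ambient spaces are complete. We have also
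not addressed the Chern-Simons dynamics of surfaces proposed in \cite{niemi}.

\section{Conclusions}

The correspondence of \cite{niemi} holds globally and for every SU(2) gauge field
on a closed oriented surface. Each field is the spin connection along a surface
in a time symmetric slice of a vacuum space-time, and its field strength is the
normal column of the Einstein tensor of that slice. Apart from flat fields on the
sphere, the remaining freedom suffices to prescribe the conformal structure and
make the mean curvature constant, with $\int H^2<4\pi$ and finitely many branch
points. For every irreducible non-flat field, a generic conformal structure gives
a smooth surface of unit mean curvature whose area is smaller than that of the
unit sphere.

\end{document}
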